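\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\A}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\stc}{\mathsf{c}}
\newcommand{\stf}{\mathsf{f}}
\newcommand{\ste}{\mathsf{e}}

\begin{document}

\title{Invading a Rational Society without Identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize when some misspecified model can invade a society of correctly specified learners, without assuming that play reveals the stage game. For finite games, the characterization holds whenever there are at least three consequences and no strategy yields the lowest utility for sure. Counterexamples show that neither requirement can be dropped. The main step is an implementation theorem: a model can be built whose steady states occur at exactly a prescribed set of observations. We also give exact conditions for invasion by finite models and by dogmatic beliefs, show that deciding whether an invader exists is NP-complete, and compute the supremum of the entrants' advantage for arbitrary strategy spaces.
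\end{abstract}

\section{Introduction}

A wrong model of the world can be profitable, because it commits its adherents to behavior that their opponents must accommodate. \citet{HL} study this possibility when the stage game varies with an unobserved \emph{situation}. Their Theorem 1 has two parts. The first says that some misspecified model invades a correctly specified society if, in some situation, the Stackelberg payoff exceeds the best symmetric Nash payoff. It assumes that every strategy profile identifies the situation, along with a second identifiability condition and uniqueness of the Stackelberg strategies and the replies to them. The second part gives a sufficient condition for there to be a distribution over situations at which no dogmatic belief invades.

What happens when play need not identify the situation? This is the case as soon as there is a safe strategy, or two situations that agree at one profile. Two difficulties then appear. Residents may hold wrong beliefs that their experience never contradicts, so Nash payoffs are no longer the right benchmark. And a commitment designed for one situation may be triggered in another, where it does harm. This paper gives necessary and sufficient conditions for invasion that account for both.

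\subsection{Summary of the Setup}

We use the framework of \citet{HL} with strategic certainty. Residents know the list of possible games but not which one is being played. A small group of entrants has some other set of conjectures, called a model. Each group believes the conjectures that best fit its own matches and best responds to each kind of opponent. A model \emph{invades} if, whenever its population share is small, a steady state exists and the entrants earn strictly more than the residents in every steady state.

\subsection{Confounded Situations and the Viability of Misspecifications}

A \emph{plan} prescribes, in each situation, how entrants and residents play against each other and how entrants play among themselves. No model can distinguish two situations that give entrants the same observations. So the prescription for one situation is also a steady state in any situation that looks the same and where residents are willing to follow it. A plan is \emph{winning} if entrants come out ahead even under the worst such confusion.

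Theorem \ref{thm:main} says that some model invades if and only if there is a winning plan. It applies to each distribution over situations, and it needs none of the identifiability or uniqueness assumptions above. It asks only that the environment be \emph{rich}: there are at least three consequences, and no strategy yields the lowest utility for sure. The theorem also determines when the invader can be finite. Behind it is Theorem \ref{thm:impl}, which shows that the inability to distinguish identical observations is essentially the only constraint on a rare entrant's steady states.

Theorem \ref{thm:single} treats dogmatic entrants. Together with Theorem \ref{thm:main}, it replaces both sufficient conditions of He and Libgober with exact ones, and so determines when invasion requires inference.

\subsection{Scope of the Characterization}

One would like the equivalence between invasion and winning plans to hold with no hypothesis at all. Proposition \ref{prop:sharp} shows that it fails if either part of richness is removed. In one counterexample no model invades, but a finite model does once agents observe a payoff-irrelevant coin toss. Proposition \ref{prop:np} shows that deciding whether some model invades is NP-complete, so one should not expect a criterion that compares payoffs one situation at a time. Proposition \ref{prop:inf} extends the analysis to infinite strategy spaces.

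\subsection{Related Literature}

The closest work is \citet{HL}. The framework and the question are theirs, as is the idea of building an invader from conjectures tailored to fit particular situations. Their equilibrium concept adapts Berk--Nash equilibrium \citep{EP}. Without identifiability, the residents' behavior is self-confirming in the sense of \citet{FLe}. \citet{FLa} study the evolutionary selection of misspecifications in decision problems.

The commitment value of distorted preferences is a theme of the indirect evolutionary approach \citep{DEY,HSS}. That entrants may imitate residents while behaving differently among themselves is the secret handshake of \citet{Robson}. Here such behavior also serves as an experiment that reveals the situation.

\citet{BH} ask which updating rules can be represented by misspecified models. Theorem \ref{thm:impl} answers a related question about steady states, where one conjecture must both fit the data and supply the incentives. Its proof borrows the spherical scoring rule \citep[see][]{GR}. It removes unwanted steady states through beliefs that undermine the action generating them, as in \citet{Nyarko}. Hardness results are known for evolutionarily stable strategies \citep{EL,Conitzer} and for computing Berk--Nash equilibria of a given model \citep{LO}. Ours concerns the existence of an invading model.

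\section{Environment and Stability Concept}

This section recalls the definitions of \citet{HL}, in the reduced form that they derive under strategic certainty.

\subsection{Objective Primitives}

There is a strategy set $\A$, a finite set of situations $\cG$ with distribution $q$, a space of consequences $\mathbb{Y}$, and a utility function $\pi:\mathbb{Y}\to\mathbb{R}$. The set $\A$ is finite except in Section \ref{sec:inf}. The space $\mathbb{Y}$ need not be finite.

Let $\cQ$ be the convex set of distributions on $\mathbb{Y}$ that have a density with respect to a fixed reference measure (counting measure if $\mathbb{Y}$ is finite) and under which $\pi$ is integrable. Write $U(Q)=\mathbb{E}_Q[\pi]$, and let $\underline U$ and $\overline U$ be the infimum and supremum of $U$ on $\cQ$. Kullback--Leibler divergence is denoted $\KL{\cdot}{\cdot}$.

In situation $G$, playing $a$ against $b$ gives a consequence with distribution $P_G(a,b)\in\cQ$ and expected payoff $u_G(a,b)=U(P_G(a,b))$. We call $(a,b)$ a \emph{cell}, in row $a$ and column $b$. As strategic certainty requires, the set $\mathbb{Y}_a$ on which $P_G(a,b)$ has positive density does not depend on $b$ or $G$.

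\begin{defn}
The environment is \emph{rich} if $\cQ$ is not contained in a line and $u_G(a,b)>\underline U$ for all $G,a,b$. It satisfies \emph{situation identifiability} if $P_G(a,b)\ne P_{G'}(a,b)$ for all $a,b$ and all $G\ne G'$.
\end{defn}

For finite $\mathbb{Y}$, the first part of richness says $|\mathbb{Y}|\ge3$. The second part holds if $\pi$ is nonconstant and consequences have full support. Richness places no restriction on what play reveals about the situation.

\subsection{Models and Parameters}

A \emph{parameter} is a map $F:\A^2\to\cQ$ such that each $F(a,b)$ has positive density on $\mathbb{Y}_a$. A \emph{model} $\cF$ is a set of parameters, indexed by a metric space so that each $F\mapsto U(F(a,b))$ is measurable. Residents have the minimal correctly specified model $\{P_G:G\in\cG\}$.

A model is a \emph{singleton} if it has one parameter. It is \emph{regular} if it is compact and the maps $F\mapsto U(F(a,b))$ and $F\mapsto\KL{P_G(a,b)}{F(a,b)}$ are all finite and continuous.

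\subsection{Equilibrium Zeitgeists}

Let entrants have model $\cF$ and population share $\epsilon\in(0,1)$. In a given situation, residents play $x$ against residents and $b$ against entrants. Entrants play $a$ against residents and $z$ against entrants.

\begin{defn}
An \emph{equilibrium zeitgeist} (EZ) specifies, for each $G$, strategies $(x,a,b,z)$ and a belief for each group, such that:
\begin{enumerate}
\item The residents' belief gives probability one to the situations $G'$ with $P_{G'}(x,x)=P_G(x,x)$ and $P_{G'}(b,a)=P_G(b,a)$. Under it, $x$ is a best reply to $x$ and $b$ is a best reply to $a$.
\item The entrants' belief gives probability one to the minimizers in $\cF$ of the \emph{loss}
\begin{equation}\label{eq:loss}
(1-\epsilon)\KL{P_G(a,b)}{F(a,b)}+\epsilon\KL{P_G(z,z)}{F(z,z)}.
\end{equation}
Under it, $a$ is a best reply to $b$ and $z$ is a best reply to $z$.
\end{enumerate}
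\end{defn}

The first condition is also divergence minimization, since the residents' model contains a parameter with zero divergence.

\subsection{Evolutionary Fragility}

The \emph{gap} of an EZ is the entrants' fitness minus the residents' fitness,
\[
\sum_G q_G\Big((1-\epsilon)\big[u_G(a,b)-u_G(x,x)\big]+\epsilon\big[u_G(z,z)-u_G(b,a)\big]\Big),
\]
where the strategies depend on $G$.

\begin{defn}
The model $\cF$ \emph{invades} at $q$ if, for all sufficiently small $\epsilon>0$, an EZ exists and every EZ has a strictly positive gap.
\end{defn}

In the language of \citet{HL}, the minimal correctly specified model is then evolutionarily fragile against $\cF$.

\section{Illustrative Example}\label{sec:ex}

Each agent chooses a safe strategy $s$ or a risky strategy $r$, and gets utility 1 from success and 0 from failure. The safe strategy succeeds with probability $0.5$. The risky one succeeds with probability $0.8$ in situation $G_1$ and $0.2$ in situation $G_0$. These situations have probabilities $q_1,q_0>0$. The opponent's choice is irrelevant, so Stackelberg and Nash payoffs coincide.

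In $G_0$, residents always play $s$. In $G_1$, either they always play $r$, or they always play $s$ and never learn that they are mistaken. We make three observations. The first two follow from Theorem \ref{thm:main} below.

\medskip\noindent\textbf{(1) Some model invades for every $q$.} Let $(a,b,z)$ be $(r,s,r)$ in $G_1$ and $(s,s,r)$ in $G_0$. Entrants always try $r$ among themselves, so their observations reveal the situation. There is a model with only these steady states, and its gap tends to $0.3q_1$.

\medskip\noindent\textbf{(2) For regular models, $q$ matters.} A regular model that supports $(s,s,r)$ for arbitrarily small $\epsilon$ also supports $(s,s,s)$. The latter looks the same in both situations and gives an EZ with zero gap. So a regular invader must play $r$ against residents in $G_0$, at a cost of $0.3q_0$. A finite invader exists if $q_1>q_0$, using $(r,s,r)$ in both situations. No regular invader exists if $q_1<q_0$.

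\medskip\noindent\textbf{(3) No singleton invades.} If the singleton makes $s$ a best reply to $s$, there is an EZ in which everyone plays $s$. Otherwise, an EZ exists only if $r$ is a best reply to $r$. There is then an EZ in which everyone plays $r$ in $G_1$ and only entrants do so in $G_0$. Its gap is negative.

\medskip
\citet{HL} remark that correctly specified residents cannot be invaded in decision problems. The example shows that this depends on identifiability. The invader succeeds because its adherents never settle down in a society whose residents have discovered $r$.

\section{Invasion without Identifiability}

\subsection{When Can a Rational Society Be Invaded?}

Let $X_G(a,b)$ be the set of $x$ for which some belief satisfies the residents' condition for an EZ in $G$. This set does not depend on $\epsilon$ or on the entrants' model. Call the pair $(a,b)$, and any \emph{profile} $(a,b,z)$ extending it, \emph{admissible in $G$} if $X_G(a,b)\neq\emptyset$. For an admissible profile, let
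\[
v_G(a,b)=\sup_{x\in X_G(a,b)}u_G(x,x),\qquad
\Gamma_G(a,b,z)=\big(u_G(a,b)-v_G(a,b),\ u_G(z,z)-u_G(b,a)\big).
\]
We call the first coordinate of $\Gamma_G$ the entrants' \emph{advantage}. Since $\epsilon$ is small, we order $\mathbb{R}^2$ lexicographically and write $\succ$ for the strict order.

What entrants observe at a profile is its \emph{record}
\[
d_G(a,b,z)=\big(a,b,z,P_G(a,b),P_G(z,z)\big).
\]
Three kinds of profiles, and their records, need names. A profile is \emph{uniform} if $a=b=z$. It is a \emph{handshake} if $a=b\ne z$. It is \emph{split} if $a\ne b=z$, so that entrants give two different replies to the same strategy.

\begin{defn}
A \emph{plan} $\sigma$ assigns to each $G$ a profile $\sigma_G$ that is admissible in $G$. The profile $\sigma_{G'}$ \emph{spreads to} $G$ if it is admissible in $G$ and $d_G(\sigma_{G'})=d_{G'}(\sigma_{G'})$. The \emph{value} of the plan is
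\[
W(\sigma)=\big(W_1(\sigma),W_2(\sigma)\big)=\sum_G q_G\operatorname{lexmin}\big\{\Gamma_G(\sigma_{G'}):\sigma_{G'}\text{ spreads to }G\big\}.
\]
The plan is \emph{winning} if $W(\sigma)\succ(0,0)$.
\end{defn}

Each minimum is over a nonempty set, because $\sigma_G$ spreads to $G$. Whether a winning plan exists depends only on $q$, the payoff matrices, and which situations agree in which cells.

\begin{thm}\label{thm:main}
Suppose the environment is rich or satisfies situation identifiability. Fix any $q\in\Delta(\cG)$.
\begin{enumerate}
\item Some model invades if and only if there is a winning plan. The invader can be taken to be countable.
\item Some regular model invades if and only if there is a winning plan with no handshake. The invader can be taken to have at most $|\cG||\A|^3$ parameters.
\end{enumerate}
Both ``only if'' statements hold in every environment. So do both ``if'' statements, for plans that have no split profile and never give entrants the payoff $\underline U$ in either kind of match.
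\end{thm}

The criterion simplifies when confusion can be avoided. One revealing cell per situation is enough.

\begin{cor}\label{cor}
Suppose every situation has a symmetric Nash equilibrium, and some admissible pair in some situation has a strictly positive advantage. Then a single model invades at every full-support $q$, provided that either
\begin{enumerate}
\item the environment is rich, and each $G$ has a strategy $z_G$ with $P_G(z_G,z_G)\ne P_{G'}(z_G,z_G)$ for all $G'\ne G$; or
\item situation identifiability holds.
\end{enumerate}
\end{cor}

Under situation identifiability, $(a,b)$ is admissible exactly when $b$ is a true best reply to $a$, and $v_G(a,b)$ is the best symmetric Nash payoff $v_G^{\mathrm{NE}}$. So the second case already contains Theorem 1(1) of \citet{HL}.

\subsection{Which Steady States Can a Model Select?}

The entrants' condition for an EZ depends on the situation only through the record. Say that $\cF$ \emph{sustains} a record at $\epsilon$ if some belief satisfies that condition. An EZ is then a choice, made separately in each $G$, of a profile $(a,b,z)$ whose record is sustained and a strategy $x\in X_G(a,b)$. The \emph{head} of a record $(a,b,z,P,P')$ is $(a,b,P)$, the part that comes from matches with residents.

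\begin{thm}\label{thm:impl}
Suppose $|\A|\ge2$ and $u_G(a,b)<\overline U$ for all $G,a,b$. Let $S$ be a nonempty set of records $(a,b,z,P,P')$, each with $U(P),U(P')>\underline U$. Suppose that either
\begin{enumerate}
\item[(i)] $\cQ$ is not contained in a line; or
\item[(ii)] whenever $S$ contains a split record, it contains every split record with the same head.
\end{enumerate}
Then there is a countable model that, for all sufficiently small $\epsilon$, has a best-fitting parameter at every record and sustains exactly the records in $S$. If $S$ contains no handshake, the model is regular and has at most $|\cG||\A|^3$ parameters.
\end{thm}

The idea is to give each record its own parameter, which fits that record better than the other parameters do. In cells that the record leaves unobserved, the parameter is pessimistic if the record is to be sustained. Otherwise it promises a profitable deviation.

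Two cases take more work. To sustain a handshake without the corresponding uniform record, we use a sequence of parameters that trade a second-order loss of fit against residents for a first-order gain against entrants. At a split record, entrants must be indifferent between two strategies whose payoffs they see to be different, yet must still react to small changes in the data. A third consequence makes this possible, because it lets a conjecture's expected utility vary while its fit stays fixed.

\subsection{When Is Inference Necessary?}

A singleton matters only through its best-reply correspondence $\phi:\A\rightrightarrows\A$. Let $\Phi$ be the set of nonempty-valued $\phi$ for which every situation has an admissible profile $(a,b,z)$ with $a\in\phi(b)$ and $z\in\phi(z)$. Let $(w^\phi_{1,G},w^\phi_{2,G})$ be the lexicographic minimum of $\Gamma_G$ over these profiles. This defines vectors $w_1^\phi,w_2^\phi\in\mathbb{R}^{\cG}$.

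\begin{thm}\label{thm:single}
In every environment:
\begin{enumerate}
\item Some singleton invades at $q$ if and only if $(q\cdot w_1^\phi,\,q\cdot w_2^\phi)\succ(0,0)$ for some $\phi\in\Phi$.
\item There is a full-support $q$ at which no singleton invades if and only if, for some $\delta>0$, the convex hull of $\bigcup_{\phi\in\Phi}\{w_1^\phi,\ w_1^\phi+\delta w_2^\phi\}$ contains no nonnegative vector other than possibly zero.
\end{enumerate}
\end{thm}

In a rich environment, therefore, invasion is possible and requires inference exactly when there is a winning plan and the condition in part 1 fails.

To compare part 2 with Theorem 1(2) of \citet{HL}, suppose situations are identifiable. Then $w^\phi_{1,G}$ is $v_G^\phi-v_G^{\mathrm{NE}}$ in their notation. Their hypothesis excludes all nonnegative vectors, including zero, from the convex hull of the $w_1^\phi$. By compactness, this implies our condition for small $\delta$.

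\section{Scope of the Characterization}

\subsection{Richness Cannot Be Dropped}

\begin{prop}\label{prop:sharp}
In each of the following classes there is an environment, with a full-support $q$, that has a winning plan with no handshake but in which no model invades:
\begin{enumerate}
\item environments with two consequences, both of which always have positive probability;
\item environments with three consequences, in which one strategy yields the lowest utility for sure.
\end{enumerate}
\end{prop}

Take the first environment and label each failure with the outcome of a fair coin toss. This changes no payoff and carries no information about the situation, so the plan remains winning. But the environment is now rich, and a finite model invades by Theorem \ref{thm:main}. It follows that no criterion based only on $q$, payoffs, and the pattern of agreement among situations can be correct in all environments.

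\subsection{The Complexity of Invasion}

\begin{prop}\label{prop:np}
Given a rich environment with finitely many consequences, in which all probabilities (including $q$) and utilities are rational, it is NP-complete to decide whether some model invades. The same is true for regular models.
\end{prop}

In the games used in the proof, every best reply is unique and independent of the situation, and the Stackelberg payoff exceeds $v_G^{\mathrm{NE}}$ in some situations. The difficulty lies entirely in choosing which situations to confuse.

\subsection{Infinite Strategy Spaces}\label{sec:inf}

Now let $\A$ be arbitrary, for instance an interval of quantities. Plans and their values are defined as before. Let $g_\epsilon(\cF)$ be the infimum of the gap over EZs, or $-\infty$ if there is no EZ. The \emph{margin} of $\cF$ is $m(\cF)=\liminf_{\epsilon\to0}g_\epsilon(\cF)$.

\begin{prop}\label{prop:inf}
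In a rich environment with any strategy set and bounded payoffs $u_G$,
\[
\sup_{\cF}m(\cF)=\sup_\sigma W_1(\sigma).
\]
A countable model invades if this number is positive. No model invades if it is negative.
\end{prop}

\section{Concluding Discussion}

In rich environments, the search for an invading model reduces to a search over plans. An entrant is limited by what its own matches reveal and by what residents are willing to do. Minimizing divergence within a fixed model imposes no further limit, and regularity imposes exactly one, the exclusion of handshakes.

Two cases are not fully settled. With infinitely many strategies, Proposition \ref{prop:inf} does not decide invasion when the supremum is zero. In environments that are neither rich nor identifiable, we have a necessary condition and a sufficient condition, but no exact one.

Finally, fragility is defined through steady states in which all members of a group behave alike, and our invaders work partly by removing unfavorable steady states. We make no claim that learning converges to those that remain.

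\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Omitted Proofs from the Main Text}

\subsection{Two Preliminary Lemmas}

For a plan $\sigma$, let $S(\sigma)=\{d_G(\sigma_G):G\in\cG\}$ and $W^\epsilon(\sigma)=(1-\epsilon)W_1(\sigma)+\epsilon W_2(\sigma)$. Both lemmas also apply to infinite $\A$ with bounded payoffs.

\begin{lem}\label{lem:plan}
(a) If a model sustains every record in $S(\sigma)$ at $\epsilon$, then an EZ exists and the infimum of the gap is at most $W^\epsilon(\sigma)$. If $\A$ is finite, some EZ has gap exactly $W^\epsilon(\sigma)$.

(b) If it sustains exactly $S(\sigma)$, and $\epsilon$ is below a threshold depending on $\sigma$, then every EZ has gap at least $W^\epsilon(\sigma)$.
\end{lem}

\begin{proof}
The profiles that spread to $G$ are exactly those admissible in $G$ whose record in $G$ lies in $S(\sigma)$. For (a), choose in each $G$ one that attains the lexicographic minimum, and choose $x\in X_G(a,b)$ attaining or approaching $v_G(a,b)$. For (b), every EZ uses in $G$ a profile that spreads to $G$, and has $u_G(x,x)\le v_G(a,b)$. Among finitely many points $(\xi_1,\xi_2)$, the lexicographic minimum minimizes $(1-\epsilon)\xi_1+\epsilon\xi_2$ for all small $\epsilon$.
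\end{proof}

Call $a$ \emph{sure-best} if $u_G(a,b)=\overline U$ for all $G,b$, and \emph{sure-worst} if $u_G(a,b)=\underline U$ for all $G,b$.

\begin{lem}\label{lem:sure}
If $u_G(a,b)=\overline U$ for some $G,b$, then $a$ is sure-best, and likewise for $\underline U$ and sure-worst. If a sure-best strategy exists, residents earn $\overline U$ in both kinds of match whenever their condition for an EZ holds. Both coordinates of every $\Gamma_G$ are then nonpositive.
\end{lem}

\begin{proof}
If $U(P_G(a,b))$ is $\overline U$ or $\underline U$, then $\pi$ is almost surely constant under $P_G(a,b)$. Otherwise, conditioning on $\pi$ being above or below its mean would give members of $\cQ$ with higher and lower utility. All true distributions in row $a$ have the same null sets, which proves the first claim. A sure-best strategy yields $\overline U$ under every resident belief, and residents predict the payoffs of their chosen strategies correctly. This proves the rest.
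\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The sufficiency argument uses Theorem \ref{thm:impl}, which is proved independently in Appendix \ref{app:impl}.

\begin{proof}
\emph{Necessity in part 1.} Suppose $\cF$ invades. For each small $\epsilon$, the profiles of an EZ form a plan. There are finitely many plans, so one plan $\sigma$ occurs along a sequence $\epsilon_n\to0$. By Lemma \ref{lem:plan}(a), $W^{\epsilon_n}(\sigma)>0$ for all $n$. Hence $W(\sigma)\succ(0,0)$.

\emph{Necessity in part 2.} Suppose $\cF$ is also regular, and that this plan has a handshake $\sigma_G$ with record $(a,a,z,P,P')$. Let $\mu_n$ be a belief sustaining the record at $\epsilon_n$. Put $\kappa(F)=\KL{P}{F(a,a)}$ and $M=\max_F\KL{P'}{F(z,z)}$. Every minimizer of the loss has
\[
\kappa(F)\le\min\kappa+M\epsilon_n/(1-\epsilon_n).
\]
By compactness, $(\mu_n)$ has a weak limit point $\mu$. By continuity, $\int\kappa\,d\mu=\min\kappa$ and $a$ is a best reply to $a$ under $\mu$. So $\cF$ sustains $d_G(a,a,a)$ at every $\epsilon$.

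Replace each handshake $(a,a,z)$ in $\sigma$ by $(a,a,a)$. Admissibility is unaffected, and all records of the new plan are sustained at every $\epsilon_n$. As before, the new plan is winning.

\emph{Sufficiency.} Let $\sigma$ be winning. Then $|\A|\ge2$, and by Lemma \ref{lem:sure} all payoffs are below $\overline U$. It is enough to check that Theorem \ref{thm:impl} applies to $S(\sigma)$, since the resulting model invades by Lemma \ref{lem:plan}. In a rich environment, case (i) applies. For a plan as in the last sentence of Theorem \ref{thm:main}, case (ii) applies.

Under situation identifiability, a head determines the situation, so condition (ii) always holds. It remains to avoid the payoff $\underline U$. Profiles spread only to their own situations. We may therefore replace each $\sigma_G$ by a lexicographic maximizer $(a,b,z)$ of $\Gamma_G$ among admissible profiles, excluding handshakes in part 2.

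Residents know $G$, and a symmetric Nash equilibrium exists because a plan does. So every strategy forms an admissible pair with a true best reply to it, and $v_G$ is the same for all admissible pairs. Some strategy is not sure-worst, since otherwise every plan would have value $(0,0)$. Hence the maximizer's $a$ is not sure-worst. The profile $(a,b,a)$ is admissible and is not a handshake, so $u_G(z,z)\ge u_G(a,a)>\underline U$. Theorem \ref{thm:impl} now applies.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
Fix $G$. The set of $x$ with $x\in X_G(x,x)$ contains the symmetric Nash strategies, and it contains every set $X_G(a,b)$. If $x$ maximizes $u_G(x,x)$ on this set, then $(x,x)$ is admissible with zero advantage.

In each $G$, choose an admissible pair $(a,b)$ of maximal advantage. Add $z=z_G$ in the first case and $z=a$ in the second. No profile spreads to another situation. All advantages are nonnegative and one is positive, so the plan wins at every full-support $q$. In the second case no profile is split, and $a$ is not sure-worst by the argument just given. Apply Theorem \ref{thm:impl}, whose model does not depend on $q$, and then Lemma \ref{lem:plan}.
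\end{proof}

\subsection{Proof of Theorem \ref{thm:impl}}\label{app:impl}

\paragraph{Step 1: Constants.}
Let $\cP$ be the finite set of all true distributions $P_G(a,b)$, and let $\cP^+=\{P\in\cP:U(P)>\underline U\}$. Enlarge $\cP$ to a finite subset of $\cQ$ that includes a distribution with utility above $\max U(\cP)$ and one with utility below $\min U(\cP^+)$. In case (i), include three distributions that are not collinear.

Let $C$ be the convex hull of this finite set. Its relative interior $C^\circ$ consists of the mixtures with all weights positive. If $P\in C$ and $R\in C^\circ$, then $dP/dR$ is bounded. So members of $C^\circ$ may be used as conjectures in any cell, and $R\mapsto\KL{P}{R}$ is finite and convex, hence continuous, on $C^\circ$. Choose $L,H\in C^\circ$ with
\[
\underline U<U(L)<\min U(\cP^+),\qquad U(H)>\max U(\cP).
\]
Neither $U(L)$ nor $U(H)$ belongs to $U(\cP)$.

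In case (i), for each $P\in\cP^+$ the set $\{R\in C^\circ:U(R)=U(P)\}$ meets the segment from $L$ to $H$ and has dimension $\dim C-1\ge1$. Fix a member $\hat P\ne P$ of this set.

For $P\in\cP$, let $B(P)=\{R\in C:\KL{P}{R}\le\rho\}$. By Pinsker's inequality, we can fix $\rho>0$ so small that these sets are pairwise disjoint and contain neither $L$ nor $H$. In case (i), we also require $\hat P\notin B(P)$.

Write $P_t=(1-t)P+tL$. The function $t\mapsto\KL{P}{P_t}$ is finite and convex on $[0,1]$ and vanishes only at $0$. It is therefore increasing and tends to zero with $t$. Also, $U(P_t)$ is a nonconstant affine function of $t$. So we can fix $\tau\in(0,1/2)$ such that
\begin{equation}\label{eq:tau}
P_t\in B(P)\quad\text{and}\quad U(P_t)\notin U(\cP)\qquad\text{for all }P\in\cP\text{ and }0<t\le2\tau.
\end{equation}
For $0\le t\le2\tau$ we have $U(P_t)<U(H)$, and $U(P_t)>U(L)$ if $P\in\cP^+$.

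\paragraph{Step 2: Conjectures for split records.}
Call a head \emph{special} if it is the head of a split record in $S$. A special head $(a,b,P)$ has $a\ne b$ and $P\in\cP^+$.

\begin{lem}\label{lem:split}
For each special head $\omega=(a,b,P)$, there is a number $\rho_\omega\le\rho$ and, for each record $d$ with head $\omega$, there are $R_d,N_d\in C^\circ$ such that:
\begin{enumerate}
\item[(S1)] $\KL{P}{R_d}=\rho_\omega$ and $N_d\notin\cP$.
\item[(S2)] $U(R_d)\ge U(N_d)>U(L)$. If $d$ is split, then $U(R_d)=U(N_d)$ if and only if $d\in S$.
\item[(S3)] If $d=(a,b,b,P,P')$ and $\tilde d\ne d$ has head $\omega$, then $\KL{P'}{N_d}\le\KL{P'}{N_{\tilde d}}$. The inequality is strict if $d\notin S$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (ii), every split record with head $\omega$ is in $S$, and $R_d=N_d=P_\tau$ works. Consider case (i), and set $\rho_\omega=\rho$.

We first vary utility while holding fit constant. For small $t>0$, the point $\check P=(1-t)P+t\hat P$ lies in $C^\circ$, has utility $U(P)$, and satisfies
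\[
\KL{P}{\check P}<\rho<\KL{P}{\hat P}.
\]
Add $s(H-L)$ to both $\check P$ and $\hat P$. For small $|s|$, both points stay in $C^\circ$ and both inequalities persist. The segment joining them has constant utility $U(P)+s(U(H)-U(L))$ and contains a point with divergence exactly $\rho$. Hence there is an open interval $J\subset(U(L),U(H))$ such that each $u\in J$ is the utility of some $R(u)\in C^\circ$ with $\KL{P}{R(u)}=\rho$.

We next find conjectures with utilities in $J$ that tell the members of $\cP$ apart. Since $\dim C\ge2$, there is $N\in C^\circ\setminus\cP$ with $U(N)\in J$ that lies on no line through two distinct members of $\cP$. For $Q\in\cP$, let $h_Q=dQ/dN-1$. These functions are bounded and nonzero, have mean zero under $N$, and no two are proportional. Using the inner product and norm of $L^2(N)$, put
\[
N^Q=N+\eta\,\frac{Q-N}{\|h_Q\|}.
\]
For $Q,Q'\in\cP$, as $\eta\downarrow0$,
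\[
\KL{Q}{N}-\KL{Q}{N^{Q'}}
=\mathbb{E}_N\Big[(1+h_Q)\ln\Big(1+\eta\frac{h_{Q'}}{\|h_{Q'}\|}\Big)\Big]
=\eta\,\frac{\langle h_Q,h_{Q'}\rangle}{\|h_{Q'}\|}+O(\eta^2).
\]
By the Cauchy--Schwarz inequality, the coefficient of $\eta$ is uniquely maximized at $Q'=Q$, where it is positive. Fix $\eta>0$ small. Then each $N^Q$ lies in $C^\circ\setminus\cP$, has utility in $J$, and fits $Q$ strictly better than $N$ and every other $N^{Q'}$.

Choose $u^+\in J$ above $U(N)$ and above every $U(N^Q)$. Let $N_d=N^{P'}$ if $d=(a,b,b,P,P')$, and $N_d=N$ if $d$ is not split. Let $R_d=R(U(N_d))$ if $d$ is a split record in $S$, and $R_d=R(u^+)$ otherwise. Properties (S1)--(S3) follow.
\end{proof}

Set $\rho_\omega=0$ for heads that are not special.

\paragraph{Step 3: The model.}
For each record $d=(a,b,z,P,P')$, define a parameter $F_d$ as follows:
\begin{itemize}
\item $F_d(a,b)=P$;
\item $F_d(z,z)=P'_\tau$, unless $d$ is uniform;
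\item every other diagonal cell gets $L$;
\item every other off-diagonal cell gets $L$ if $d\in S$, and $H$ if $d\notin S$.
\end{itemize}
Then make two changes. If the head of $d$ is special, reset $F_d(a,b)=R_d$ and $F_d(b,b)=N_d$. If $d$ is a handshake in $S$, replace $F_d$ by the parameters $F_{d,t}$ for $t\in\{\tau,\tau/2,\tau/3,\dots\}$, which differ from $F_d$ only in that
\[
F_{d,t}(a,a)=P_{t^2},\qquad F_{d,t}(z,z)=P'_{2\tau-t}.
\]
We say the resulting parameter or parameters \emph{belong to} $d$. The model consists of all of them, with the discrete metric. There are at most $|\cG||\A|^3$ records.

Every conjecture lies in $C^\circ$ or is a true distribution for its cell. To ensure finite divergences when $S$ has no handshake, we make one further adjustment at the end of Step 5.

\paragraph{Step 4: Incentives.}
Let $d\in S$, and take a parameter belonging to $d$. In column $b$, the cell $(a,b)$ has utility above $U(L)$. Every other cell in that column holds $L$, except that $(b,b)$ holds $N_d$ when the head is special. By (S2), $a$ is a best reply to $b$. If $d$ is uniform or split, this and (S2) also show that $z$ is a best reply to $z$. Otherwise $z\ne b$, and column $z$ holds $L$ everywhere except at $(z,z)$, where utility is higher. So both best-reply conditions hold.

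Let $d\notin S$. If $d$ is not split, every off-diagonal cell of $F_d$ in column $z$ holds $H$, so $z$ is not a best reply to $z$. If $d$ is split, the cells $(a,b)$ and $(b,b)$ have different utilities, by \eqref{eq:tau} or (S2). Then $a$ and $z=b$ are not both best replies to $b$. Note also that if $d\notin S$ has $a=b$, then $a$ is not a best reply to $a$ under $F_d$, because every other strategy yields $U(H)$.

\paragraph{Step 5: Inference.}
Fix a record $d=(a,b,z,P,P')$ with head $\omega$. Call a parameter \emph{foreign} if it belongs to a record with another head. We claim there is $\delta>0$ such that
\begin{equation}\label{eq:foreign}
\KL{P}{F(a,b)}\ge\rho_\omega+\delta\quad\text{for every foreign }F.
\end{equation}
If $a\ne b$, foreign parameters take finitely many values at $(a,b)$. Each is $L$, $H$, or a member of $B(Q)$ for some $Q\ne P$, so each has divergence above $\rho$. If $a=b$, then $\rho_\omega=0$. A foreign value at $(a,a)$ either lies outside $B(P)$, or equals $P_t$ with $t\ge\tau$, or is one of the finitely many $N_{\tilde d}\ne P$. This proves \eqref{eq:foreign}.

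Suppose first that $d$ is uniform. Its loss is $\KL{P}{F(a,a)}$. The minimizers are $F_d$ and the parameters of the handshakes outside $S$ that have head $\omega$. If $d\in S$, belief in $F_d$ sustains $d$. If $d\notin S$, every minimizer has $P$ at $(a,a)$ and $H$ in the rest of column $a$, so no belief sustains $d$.

Suppose next that $d$ is split and $\omega$ is special. By (S1), all nonforeign parameters fit the head equally well. By (S3), $F_d$ minimizes the loss among them, uniquely so if $d\notin S$. Its loss is $\rho_\omega+O(\epsilon)$, so \eqref{eq:foreign} rules out foreign parameters for small $\epsilon$. By Step 4, $d$ is sustained if and only if $d\in S$.

In all remaining cases, consider a parameter that belongs to another record with head $\omega$. At $(a,b)$ its divergence is at least $\rho_\omega$. At $(z,z)$ it holds $L$ or a member of $B(Q)$ with $Q\ne P'$. So its loss is strictly above
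\begin{equation}\label{eq:bound}
(1-\epsilon)\rho_\omega+\epsilon\rho.
\end{equation}
By \eqref{eq:foreign}, the same holds for foreign parameters when $\epsilon$ is small.

We show that the parameters belonging to $d$ have a smallest loss, and that it is at most \eqref{eq:bound}. If $d$ is not a handshake in $S$, this follows from $P'_\tau\in B(P')$. If it is, the loss of $F_{d,t}$ is
\[
\ell(t)=(1-\epsilon)\KL{P}{P_{t^2}}+\epsilon\KL{P'}{P'_{2\tau-t}}.
\]
This function is continuous at $0$, with $0<\ell(0)\le\epsilon\rho$. By convexity,
\[
\ell(t)\le t^2\KL{P}{L}+\Big(1-\frac{t}{2\tau}\Big)\ell(0),
\]
which is below $\ell(0)$ for small $t>0$. The sequence $\ell(\tau/n)$ converges to $\ell(0)$ and has terms below its limit, so it attains its minimum. Thus minimizers exist and all belong to $d$. By Step 4, $d$ is sustained if and only if $d\in S$.

There are finitely many records, so one threshold $\bar\epsilon$ works for all of them.

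Finally, suppose $S$ has no handshake, so that the model is finite. It is regular unless two true distributions in a cell have infinite divergence. To cover that case, replace each conjecture $F_d(a,b)=P$ at a nonspecial head by $P_t$, for a common $t>0$, and reset $\rho_\omega=\KL{P}{P_t}$ for these heads. All conjectures now lie in $C^\circ$. For small $t$, the finitely many strict inequalities in Step 4 and behind \eqref{eq:foreign} persist. Parameters with a common head still fit that head equally well. So the minimizers at each record are as described above for all small $\epsilon$, and the conclusions are unchanged. \qed

\subsection{Proof of Theorem \ref{thm:single}}

\begin{proof}
\emph{Part 1.} If $U$ is constant on $\cQ$, all gaps and all $w^\phi_i$ are zero and the claim is trivial. Otherwise, choose two distributions with different utilities, each a mixture that gives positive weight to every true distribution. Put the better one in cell $(a,b)$ if $a\in\phi(b)$, and the worse one if not. This shows that every nonempty-valued $\phi$ is the best-reply correspondence of a singleton.

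Such a singleton sustains exactly the records with $a\in\phi(b)$ and $z\in\phi(z)$. So an EZ exists if and only if $\phi\in\Phi$. In that case the smallest gap is $(1-\epsilon)q\cdot w_1^\phi+\epsilon\,q\cdot w_2^\phi$ for all small $\epsilon$.

\emph{Part 2.} Let $Z_\delta$ be the finite set whose convex hull appears in the statement. Since $\Phi$ is finite, part 1 shows that no singleton invades at $q$ if and only if, for some $\delta>0$, we have $q\cdot w\le0$ for all $w\in Z_\delta$. Fix $\delta$. After rescaling, a full-support solution exists if and only if the system
\[
q_G\ge1\ \ (G\in\cG),\qquad q\cdot w\le0\ \ (w\in Z_\delta)
\]
is feasible. By Farkas' lemma, it is infeasible exactly when some nonnegative combination of members of $Z_\delta$ is nonnegative and nonzero. Such a combination can be scaled to be convex.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:games}

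This proof and the next use the following games. Utility is 1 for success and 0 for failure, so payoffs are success probabilities. The strategies are $\stc,\stf,\ste_1,\ste_2,\ste_3$. Each situation is either a \emph{core} situation or a \emph{guard of type} $i\in\{1,2,3\}$. The payoff $u(\ste_i,\ste_i)$ is $0.9$ in a guard of type $i$ and $0.5$ otherwise. Also,
\[
u(\stc,\stf)=\alpha\in[0.6,0.8],\qquad u(\stf,\stf)=\beta\in[0.2,0.4],\qquad u(\stf,\stc)=0.5,
\]
where $\alpha$ and $\beta$ depend on the situation. All other payoffs are $0.1$. We specify $q$ by unnormalized weights.

Under any resident belief, $\stc$ and $\stf$ are the unique best replies to each other, and $\ste_i$ is the unique best reply to itself. So the admissible pairs are $(\stc,\stf)$, $(\stf,\stc)$ and the $(\ste_i,\ste_i)$, and $v_G$ is $0.5$ in core situations and $0.9$ in guards. The advantages are as follows:
\begin{itemize}
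\item in a core situation, $\alpha-0.5$ at $(\stc,\stf)$ and at most $0$ elsewhere;
\item in a guard of type $i$, $0$ at $(\ste_i,\ste_i)$, $\alpha-0.9$ at $(\stc,\stf)$, and at most $-0.4$ elsewhere.
\end{itemize}

\begin{proof}[Proof of part 1]
Let success and failure be the only consequences. There are three core situations, each of weight 1, with $(\alpha,\beta)$ equal to $(0.8,0.2)$, $(0.8,0.3)$ and $(0.7,0.2)$. For each of the other six points of $\{0.6,0.7,0.8\}\times\{0.2,0.3,0.4\}$, there is one guard of each type, of weight 10.

Assign $(\stc,\stf,\stf)$ to core situations and $(\ste_i,\ste_i,\ste_i)$ to guards of type $i$. The core profiles spread to no other situation, and the guard profiles spread only to guards of the same type. So $W_1=0.8$ and this plan wins.

Suppose $\cF$ invades. For small $\epsilon$, it sustains no record that a guard of type $i$ generates at an admissible pair other than $(\ste_i,\ste_i)$. Otherwise we could insert that profile into an EZ and let residents attain $v_G$ everywhere. The weighted advantages would sum to at most $0.8-1<0$, making the gap negative.

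Now take an admissible profile other than $(\stc,\stf,\stf)$ in a core situation. Its record reveals at most one of $\alpha$ and $\beta$, and it omits some cell $(\ste_i,\ste_i)$. A guard of type $i$ at $(\alpha,0.4)$ or $(0.6,\beta)$ therefore generates the same record, so that record is not sustained.

Write $[\alpha,\beta]$ for the record of $(\stc,\stf,\stf)$, and let $\lambda=\epsilon/(1-\epsilon)$. Since an EZ exists, there is $\lambda_0>0$ such that, for all $\lambda\le\lambda_0$,
\begin{equation}\label{eq:L}
[0.8,0.2],\ [0.8,0.3],\ [0.7,0.2]\text{ are sustained, and }[0.8,0.4],\ [0.6,0.2]\text{ are not.}
\end{equation}

Let $r_F,s_F\in(0,1)$ be the success probabilities that $F$ assigns to $(\stc,\stf)$ and $(\stf,\stf)$. Let $k(p,r)=-p\ln r-(1-p)\ln(1-r)$. This function is affine in $p$ and is uniquely minimized over $r$ at $r=p$. The set of best-fitting parameters at $[\alpha,\beta]$ is
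\[
M(\alpha,\beta,\lambda)=\operatorname*{arg\,min}_{F\in\cF}\ \big\{k(\alpha,r_F)+\lambda k(\beta,s_F)\big\}.
\]
Whether $[\alpha,\beta]$ is sustained depends only on this set. Take $\lambda=\lambda_0/3$ and $M=M(0.8,0.2,\lambda)$. A sustaining belief makes both $\stc$ and $\stf$ best replies to $\stf$, so it has $\mathbb{E}[r_F]=\mathbb{E}[s_F]$. Some member of $M$ therefore has probabilities $(r^*,s^*)$ with $s^*\ge r^*$. Either $s^*\ge1/2$ or $r^*\le1/2$.

If $s^*\ge1/2$, put $\lambda_\beta=\lambda(s^*-0.2)/(s^*-\beta)\in(\lambda,\lambda_0]$ for $\beta\in\{0.3,0.4\}$. Then
\[
\lambda_\beta\,k(\beta,\cdot)=\lambda\,k(0.2,\cdot)+(\lambda_\beta-\lambda)\,k(s^*,\cdot).
\]
So $M(0.8,\beta,\lambda_\beta)=\{F\in M:s_F=s^*\}$ for both values of $\beta$. This contradicts \eqref{eq:L}.

If $r^*\le1/2$, put $m_\alpha=(0.8-r^*)/(\alpha-r^*)>1$ for $\alpha\in\{0.7,0.6\}$. Then
\[
m_\alpha\,k(\alpha,\cdot)=k(0.8,\cdot)+(m_\alpha-1)\,k(r^*,\cdot).
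\]
So $M(\alpha,0.2,\lambda/m_\alpha)=\{F\in M:r_F=r^*\}$ for both values of $\alpha$. This also contradicts \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of part 2]
Let there be one failure consequence and two success consequences, the latter equally likely under every true distribution. Change the game so that $\stc$ always fails, and so that $u(\stf,\stc)=\gamma$ depends on the situation. The situations are:
\begin{itemize}
\item two core situations of weight 1, with $(\beta,\gamma)=(0.2,0.5)$ and $(0.4,0.5)$;
\item one guard of each type, of weight 10, at each of $(0.3,0.5)$, $(0.2,0.05)$ and $(0.4,0.05)$;
\item a \emph{bonus} situation of weight 10, in which $u(\ste_1,\ste_2)=u(\ste_2,\ste_1)=0.85$ and every other payoff outside row $\stc$ is $0.65$.
\end{itemize}

Residents never play $\stc$, so they always know whether the situation is the bonus. In the bonus, the largest advantage is $0.2$, attained at $(\ste_1,\ste_2)$. Elsewhere, every admissible pair has one of the forms $(\stf,\stf)$, $(\ste_j,\ste_j)$, $(\stc,\stf)$ or $(\stc,\ste_j)$, and its advantage is at most $0$. The pair $(\stc,\stf)$ reveals $\gamma$ to residents, so outside the bonus it is admissible exactly when $\gamma=0.5$.

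Assign $(\stc,\stf,\stf)$ to core situations, $(\ste_i,\ste_i,\ste_i)$ to guards of type $i$, and $(\ste_1,\ste_2,\ste_1)$ to the bonus. Only the guard profiles spread to other situations, and only within their type. So $W_1=2-0.5-0.5>0$.

Suppose $\cF$ invades. In a guard of type $i$, any pair $(a,b)\ne(\ste_i,\ste_i)$ in which $b$ is a true best reply has weighted advantage at most $-4$. This outweighs the bonus. As in part 1, no record generated at such a pair is sustained for small $\epsilon$.

Take an admissible profile $(a,b,z)\ne(\stc,\stf,\stf)$ in a core situation, and choose $i$ with $\ste_i\notin\{a,z\}$. If $(a,b)=(\stc,\stf)$, the type-$i$ guard at $(0.3,0.5)$ generates the same record. Otherwise the type-$i$ guard at $(\beta,0.05)$ does. In both cases $b$ is a true best reply in that guard. Hence, for all small $\epsilon$, the record of $(\stc,\stf,\stf)$ is sustained for $\beta=0.2$ and $\beta=0.4$, but not for $\beta=0.3$.

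Define $r_F$ and $s_F$ as before. Let $\xi_F=-\ln(1-r_F)$ and $\theta_F=-\ln(1-s_F)-\xi_F$, so that $\theta_F$ has the sign of $s_F-r_F$. Let $\zeta_F$ be minus the average of the log probabilities that $F(\stf,\stf)$ assigns to the two successes. Put $o_\beta=(1-\beta)/\beta$. For a large constant $T$, define $\epsilon_\beta$ by
\[
\frac{1-\epsilon_\beta}{\epsilon_\beta\,\beta}+o_\beta=T.
\]
These shares tend to zero as $T$ grows. Up to a positive factor and an additive constant, the loss of the record for $\beta$ at $\epsilon_\beta$ is
\[
\ell_\beta(F)=T\xi_F+\zeta_F+o_\beta\,\theta_F.
\]
Since the record for $0.2$ is sustained, some minimizer $F^*$ of $\ell_{0.2}$ has $\theta_{F^*}\ge0$. Let $F$ be any minimizer of $\ell_{0.4}$ with $\theta_F\le0$. As $o_{0.2}>o_{0.4}$,
\[
\ell_{0.2}(F)\le\ell_{0.4}(F)\le\ell_{0.4}(F^*)\le\ell_{0.2}(F^*)\le\ell_{0.2}(F).
\]
So $\theta_F=0$, and $F$ also minimizes $\ell_{0.2}$. It then minimizes $\ell_{0.3}$, which is a convex combination of $\ell_{0.2}$ and $\ell_{0.4}$.

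In particular, every minimizer of $\ell_{0.4}$ has $s_F\ge r_F$. A belief sustaining the record for $0.4$ has $\mathbb{E}[r_F]=\mathbb{E}[s_F]$, so it gives probability one to minimizers with $\theta_F=0$. The same belief therefore sustains the record for $0.3$ at $\epsilon_{0.3}$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:np}}

\begin{proof}
Whether $x\in X_G(a,b)$ is a linear feasibility problem in the residents' belief. So the value of a plan can be computed in polynomial time, and both problems are in NP by Theorem \ref{thm:main}.

For hardness, we use the NP-complete problem of deciding whether a graph $(V,E)$ has a vertex cover of size at most $k$ \citep{Karp}. We may assume $E\ne\emptyset$ and $k\le|V|$. After adding isolated vertices, we may also assume $|V|\ge2(k+1)$.

Take the game described at the start of Appendix \ref{app:games}, with $\alpha=0.8$ and $\beta=0.2$. Divide failure into two equally likely consequences, so the environment is rich. Create a core situation of weight $(k+\frac12)/|E|$ for each edge. For each vertex, create one guard of each type, of weight 1.

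Add a strategy $t_v$ for each vertex $v$, with $u(\stc,t_v)=0.5$. Let $u(t_v,t_v)$ be $0.3$ in the guards of $v$ and in the edges containing $v$, and $0.2$ otherwise. The other new payoffs are $0.1$. The only new admissible pairs are the $(t_v,\stc)$, and the listed bounds on advantages still hold. In particular, edges contribute at most $0.3(k+\frac12)$ to $W_1$, and each guard contributes at most $0$.

Suppose $K$ is a cover with $|K|\le k$. Give each edge the profile $(\stc,\stf,t_v)$ for an endpoint $v\in K$, and give guards of type $i$ the profile $(\ste_i,\ste_i,\ste_i)$. The guard profiles spread only within their type. The edge profiles spread only to edges and to guards of vertices in $K$, each of which loses at most $0.1$. So $W_1\ge0.3(k+\frac12)-0.3k>0$. The plan has no handshake, so a regular model invades.

Now suppose every cover has at least $k+1$ vertices, and take any plan. If some edge is assigned $(\stc,\stf,\ste_i)$, this profile spreads to two guards of every vertex. Guards then lose at least $0.2|V|\ge0.3(k+1)$ in total.

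Otherwise, consider an edge and its profile $(a,b,z)$. If $z=t_v$ for an endpoint $v$, select that endpoint. If not, select either endpoint. The profile spreads to each guard of the selected vertex whose type $i$ has $\ste_i\notin\{a,z\}$. If $(a,b)=(\stc,\stf)$, this means all three guards, each of which loses at least $0.1$. If $(a,b)\ne(\stc,\stf)$, it means at least one guard, which loses at least $0.4$. The selected vertices form a cover, so guards again lose at least $0.3(k+1)$.

In both cases $W_1<0$. No plan wins, so no model invades.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inf}}

\begin{proof}
Let $V^*=\sup_\sigma W_1(\sigma)$, with $V^*=-\infty$ if there is no plan. Let $M$ bound every $|u_G|$. The profiles of any EZ form a plan, so Lemma \ref{lem:plan}(a) gives $g_\epsilon(\cF)\le(1-\epsilon)V^*+2\epsilon M$. Hence $m(\cF)\le V^*$ for every model.

If a sure-best strategy exists, then $V^*\le0$ by Lemma \ref{lem:sure}. The singleton whose parameter is the average of the $P_G$ has exactly the sure-best strategies as its best replies. It has an EZ, and every EZ has zero gap. So both sides of the formula are zero.

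Suppose there is no sure-best strategy, and fix a plan $\sigma$. By Lemma \ref{lem:plan}, it is enough to find a countable model that sustains exactly $S(\sigma)$ for small $\epsilon$. The case $|\A|=1$ is trivial, as all gaps are zero. Otherwise, choose a finite set $\A_0\subseteq\A$ with $|\A_0|\ge2$ that contains every strategy used in $\sigma$. Apply Theorem \ref{thm:impl} to the cells in $\A_0^2$, and call the resulting model $\cF_0$. By richness and Step 3 of that proof, all its conjectures have utility at least $U(L)>\underline U$.

For each $b\notin\A_0$, choose a conjecture $H_b$, allowed in every row of $\A_0$, with
\[
U(H_b)>\max\{u_G(a',b):G\in\cG,\ a'\in\A_0\}.
\]
For each cell $(a,b)$ with $a\notin\A_0$, choose an allowed conjecture $L_{ab}$ whose utility is below $U(L)$ and below $u_G(a',b)$ for all $G\in\cG$ and $a'\in\A_0$. Each exists: take a member of $\cQ$ with sufficiently high or low utility, and mix in a small weight on the finitely many true distributions for the cells concerned.

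Index the new parameters by $(F_0,G,\hat a)\in\cF_0\times\cG\times\A_0$, and set
\[
F(a,b)=\begin{cases}
F_0(a,b)&\text{if }a,b\in\A_0,\\
P_G(a,b)&\text{if }a=\hat a\text{ and }b\notin\A_0,\\
H_b&\text{if }a\in\A_0\setminus\{\hat a\}\text{ and }b\notin\A_0,\\
L_{ab}&\text{if }a\notin\A_0.
\end{cases}
\]
Strategies outside $\A_0$ are never best replies, so a sustained record $(a,b,z,P,P')$ has $a,z\in\A_0$. If $b\in\A_0$, the record is sustained if and only if $\cF_0$ sustains it.

If $b\notin\A_0$, the first term of the loss depends only on $(G,\hat a)$ and can be made zero. The second depends only on $F_0$ and can be made finite. So every minimizer has $F(a,b)=P\ne H_b$, and hence $\hat a=a$. Every other strategy in $\A_0$ then yields $U(H_b)>U(P)$ against $b$, and the record is not sustained.

The model thus sustains exactly $S(\sigma)$, and its margin is $W_1(\sigma)$. The last two claims follow because a model with positive margin invades, and an invader has nonnegative margin.
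\end{proof}

\end{document}
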